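# Stellar classification of countable unital ℓ-groups, and the undecidability of their isomorphism problem

Claude

*Autonomous unpublished manuscript*

## 1. Known results and new results

A *unital ℓ-group* is a lattice-ordered abelian group with a distinguished order-unit. These form a category equivalent to the variety of MV-algebras [Mu1]. "Finitely presented" and "free" are understood through this equivalence.

A *ℤ-map* between rational polyhedra is a continuous map with finitely many affine pieces, all with integer coefficients. A *ℤ-homeomorphism* is a ℤ-map whose inverse is a ℤ-map. Let $\mathcal M(P)$ be the unital ℓ-group of ℤ-maps $P\to\mathbb R$. The finitely presented unital ℓ-groups are exactly the $\mathcal M(P)$, and we call $\dim P$ the *dimension* of $\mathcal M(P)$. The free one of rank $n$ is $\mathcal M([0,1]^n)$.

### What was known

Busaniche, Cabrer and Mundici [BCM, Theorems 5.1, 6.1, 6.3] proved that every *finitely generated* unital ℓ-group comes from a stellar sequence of weighted complexes. Their isomorphism criteria use ℤ-homeomorphisms and geometric realizations. Marra and Spada [MS] gave general categorical isomorphism criteria for directed colimits, which also cover the Bratteli–Elliott criterion.

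It remained unknown whether isomorphism can be decided, even for constant sequences, that is, for finitely presented groups. Without a unit, Glass and Madden [GM] deduced from the theorems of Markov and Novikov that isomorphism and freeness are undecidable. Their argument does not apply with a unit. A ℤ-homeomorphism preserves the number of rational points of each denominator, so PL-homeomorphic polyhedra are usually not ℤ-homeomorphic.

Mundici [Mu3, abstract and §7] states as an open problem whether ℤ-homeomorphism is decidable. Positive results are known for separating subalgebras of free algebras [CM], and for equivalence under a single map in $\mathrm{GL}_n(\mathbb Z)\ltimes\mathbb Z^n$ [Mu3].

### What is new

A *weighted complex* $W=(V,\Sigma,\omega)$ is a finite, possibly empty, abstract simplicial complex with positive integer weights on its vertices. We use three *moves* $W\to W'$. Each has a $V'\times V$ matrix, in which the row of a surviving vertex $v$ is the unit vector $e_v$.

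* **Deletion** of a maximal face.
* **Binary subdivision** of an edge $\{v,w\}$. The new vertex has weight $\omega(v)+\omega(w)$ and row $e_v+e_w$.
* **Splitting** of a vertex $v$. Add a vertex $v'$ with weight $\omega(v)$ and row $e_v$. A set is a face if it becomes a face of $W$ when $v'$ is replaced by $v$.

Renaming vertices also counts as a move. An *extended stellar sequence* is a sequence of moves $\mathcal W=(W_0\to W_1\to\cdots)$. The stellar sequences of [BCM] are those without splittings. Section 3 defines a unital ℓ-group $\mathcal G(\mathcal W)$, which for stellar sequences is the group of [BCM].

Write $\mathcal W[i,j]$ for the matrix of the composite $W_i\to W_j$. A *subdivision* is a finite composite of binary subdivisions and renamings. We say that $\mathcal U$ *refines* $\mathcal W$ if there are indices $i_0<i_1<\cdots$ and $j_0<j_1<\cdots$, and subdivisions $s_k\colon W_{i_k}\to U_{j_k}$, whose matrices satisfy
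$$s_{k+1}\,\mathcal W[i_k,i_{k+1}]=\mathcal U[j_k,j_{k+1}]\,s_k\qquad\text{for all }k.$$

**Theorem A.**

1. Every countable unital ℓ-group is isomorphic to $\mathcal G(\mathcal W)$ for an extended stellar sequence starting from one vertex of weight 1. It is finitely generated if and only if $\mathcal W$ can be chosen with finitely many splittings.
2. $\mathcal G(\mathcal W)\cong\mathcal G(\mathcal W')$ if and only if some extended stellar sequence refines both $\mathcal W$ and $\mathcal W'$.

This removes finite generation from the classification of [BCM] and makes the criterion purely combinatorial. Our main result shows that no criterion can be made algorithmic, and answers Mundici's problem.

Call a finitely presented $H$ *unrecognizable* if the set of finite presentations of unital ℓ-groups isomorphic to $H$ is $\Sigma^0_1$-complete. In particular, that set is undecidable.

**Theorem B.**

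1. Every finitely presented unital ℓ-group of dimension at least 6 is unrecognizable. This includes the free one of each rank $n\ge6$.
2. It is undecidable whether a finitely presented unital ℓ-group is free.
3. There is a closed PL 4-manifold $M$, given as a rational polyhedron, with $\mathcal M(M)$ unrecognizable. This holds even when the inputs are restricted to closed 4-manifolds.

The same statements hold for MV-algebras and for constant stellar sequences. Parts 1 and 2 rest on the following theorem.

**Theorem C.** Let $n\ge2$, and let $K$ be a rational polyhedron that is a PL $n$-ball. Then some positive integer dilate of $K$ is ℤ-homeomorphic to a rational polyhedron in $\mathbb R^n$.

We do not settle the isomorphism problem in dimension at most 3, or the recognition of free objects of rank at most 5.

**Ideas taken from elsewhere.** The intertwining in Theorem A is that of Bratteli and Elliott, as in [MS]; the added ingredient is Lemma 3. Section 4 adapts PL engulfing. Encoding presentations in a product of free groups is due to Mihailova and Miller. Levitt [Le] used it for extensions, and Liberman and Teicher [LT] for Hurwitz moves. The use of homology spheres follows Novikov.

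## 2. Preliminaries

For a weighted complex $W$, let $|W|\subset[0,1]^V$ be its realization with vertices $e_v/\omega(v)$. Let $h_v$ be the coordinate functions, and put $\mathcal G(W)=\mathcal M(|W|)$. We use the following standard facts; see [BCM, §§2–4] and [Mu2].

* **(F1)** $\mathcal M$ is a duality between rational polyhedra with ℤ-maps and finitely presented unital ℓ-groups.
* **(F2)** From a rational polyhedron $P$ one can compute a $W$ with $|W|$ ℤ-homeomorphic to $P$. The group $\mathcal G(W)$ is the quotient of $\mathcal M([0,1]^V)$ by the relations $\sum\omega(v)h_v=1$ and $\bigwedge_{v\in S}h_v=0$ for $S\notin\Sigma$.
* **(F3)** A subdivision $W\to U$ induces a ℤ-homeomorphism $|U|\to|W|$. Finitely many given elements of $\mathcal G(W)$ become affine on all simplices of a suitable subdivision (De Concini–Procesi).
* **(F4)** A rational subpolyhedron of $P$ is the zero set of a nonnegative ℤ-map on $P$. Real-valued ℤ-maps on it extend to $P$.

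**Lemma 1 (gluing).** Let $\varphi\colon A\to A'$ be a ℤ-homeomorphism between rational subpolyhedra of $P$ and $Q$. One can compute a rational polyhedron that is the union of ℤ-homeomorphic copies of $P$ and $Q$, meeting exactly as prescribed by $\varphi$.

*Proof.* Extend $\varphi$ and $\varphi^{-1}$ to ℤ-maps $\tilde\varphi$ on $P$ and $\tilde\psi$ on $Q$, with values in the ambient spaces. Take nonnegative ℤ-maps $f,g$ with zero sets $A,A'$. Embed $P$ by $x\mapsto(x,\tilde\varphi(x),f(x))$ and $Q$ by $y\mapsto(\tilde\psi(y),y,-g(y))$. The auxiliary maps can be found by exhaustive search. ∎

A map on the union is a ℤ-map if its two restrictions are.

A *ℚ-map* is defined like a ℤ-map, but with pieces $x\mapsto Ax+b$ where **$A$ is integral and $b$ is rational**. On open sets we impose this condition locally. A *ℚ-homeomorphism* is a ℚ-map whose inverse is a ℚ-map, and a *ℚ-embedding* is a ℚ-homeomorphism onto its image.

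Dilation replaces $P$ by $mP$ and $f$ by $x\mapsto mf(x/m)$. It preserves ℤ-maps. A suitable positive integer $m$ turns finitely many given ℚ-maps of compact polyhedra into ℤ-maps.

We have ℚ-bump functions, namely finite maxima of functions
$$\min\bigl(\ell,\max(0,c(\rho-\|z-z_0\|_\infty))\bigr),$$
where $\ell,\rho,z_0$ are rational and $c$ is a large integer.

For basic PL topology, including invariance of links, see [RS]. We also use the following theorems.

* **(T1)** PL-homeomorphic finite complexes are related by stellar subdivisions and their inverses (Alexander, Newman; see [Li]).
* **(T2)** Some iterated barycentric subdivision of any triangulated PL ball is shellable, and hence collapsible [AB].
* **(T3)** The closed complement of a PL $n$-ball in a PL $n$-sphere is a PL ball (Newman; see [RS]).
* **(T4)** A closed, simply connected PL manifold of dimension at least 5 with the homology of a sphere is a PL sphere. This is the PL Poincaré theorem of Smale, which in dimension 5 also uses smoothing theory and the work of Kervaire and Milnor.

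## 3. Proof of Theorem A

An *arrow* $A\colon W\to W'$ is a nonnegative integer $V'\times V$ matrix such that:

* $\omega'=A\omega$;
* for each face $S'$ of $W'$, the set $\{v: A_{v'v}\ne0\text{ for some }v'\in S'\}$ is a face of $W$.

The transpose of $A$ maps $|W'|$ into $|W|$. It therefore induces a homomorphism
$$A_*\colon\mathcal G(W)\to\mathcal G(W'),\qquad h_v\mapsto\sum_{v'}A_{v'v}h_{v'}.$$
The $h_{v'}$ are linearly independent, so $A_*$ determines $A$.

Moves are arrows, and we define $\mathcal G(\mathcal W)=\varinjlim\mathcal G(W_i)$. Subdivisions induce isomorphisms, and deletions induce surjective restriction maps. For a stellar sequence, the $|W_i|$ thus form a decreasing sequence of polyhedra in $|W_0|$. The limit is $\mathcal G(W_0)$ modulo the functions vanishing on one of them, which is the group of [BCM].

**Lemma 2.** For every homomorphism $\varphi\colon\mathcal G(W)\to\mathcal G(W')$ there are a subdivision $s\colon W'\to U$ and an arrow $A\colon W\to U$ with $A_*=s_*\varphi$.

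*Proof.* By (F3), choose $s$ so that every $f_v=s_*\varphi(h_v)$ is affine on the simplices of $|U|$. The value of $f_v$ at a vertex $u$ is $A_{uv}/\omega(u)$ for an integer $A_{uv}\ge0$. Hence $f_v=\sum_uA_{uv}h_u$. The identity $\sum\omega(v)f_v=1$ gives the weight condition.

Let $S'$ be a nonempty face of $U$, and let $S$ be the set of $v$ with $A_{uv}\neq0$ for some $u\in S'$. All $f_v$ with $v\in S$ are positive at the barycentre of $S'$. So $\bigwedge_{v\in S}h_v\ne0$, and $S$ is a face. ∎

**Lemma 3.** Every arrow $A\colon W\to W'$ is a composite of moves.

*Proof.* Split each $v\in V$ until it has at least $\sum_{v'}A_{v'v}$ copies. Choose pairwise disjoint sets $C_{v'}$, for $v'\in V'$, where $C_{v'}$ consists of $A_{v'v}$ copies of each $v$. They are nonempty because $\omega'(v')>0$. They have two properties:

* in the matrix of the moves made so far, the rows indexed by $C_{v'}$ sum to row $v'$ of $A$;
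* $\bigcup_{v'\in S'}C_{v'}$ is a face whenever $S'$ is a face of $W'$.

If some $C_{v'}$ has two distinct elements, subdivide the edge joining them, and replace them in $C_{v'}$ by the new vertex. Both properties persist. Eventually every $C_{v'}$ is a singleton. Then $W'$ is a subcomplex, with the correct rows and hence the correct weights. Delete the other faces one at a time. ∎

*Proof of Theorem A(1).* A countable algebra in a variety is the limit of a sequence of finitely presented algebras. So write the given group as $\varinjlim H_k$, with each $H_k$ finitely presented and $H_0=(\mathbb Z,1)$.

Use (F1), (F2) and Lemma 2 inductively, subdividing the target at each step. This realizes the sequence by arrows, starting from one vertex of weight 1. Lemma 3 factors the arrows into moves.

If there are finitely many splittings, the bonding maps are eventually onto, so the limit is finitely generated. Conversely, a finitely generated group comes from a stellar sequence by [BCM, Theorem 5.1]. Precede it by the arrow $\omega$ from the one-vertex complex to its first term, and apply Lemma 3. ∎

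*Proof of Theorem A(2).* If $\mathcal U$ refines $\mathcal W$, the isomorphisms $(s_k)_*$ induce an isomorphism of the limits.

Conversely, identify both limits with one group $H$. We construct:

* arrows $U_0\to U_1\to\cdots$, with compatible homomorphisms $\mu_k\colon\mathcal G(U_k)\to H$;
* subdivisions $s_k$ onto $U_k$, from a term of $\mathcal W$ for even $k$ and from a term of $\mathcal W'$ for odd $k$, such that $\mu_k(s_k)_*$ is the canonical map to $H$.

Start with $U_0=W_0$. Suppose $U_k$ has been constructed and $k$ is even; the odd case is symmetric. By finite presentability, $\mu_k$ factors through some $\varphi\colon\mathcal G(U_k)\to\mathcal G(W'_j)$.

If $k>0$, let $W'_i$ be the source of $s_{k-1}$, and take $j>i$. The composite
$$\mathcal G(W'_i)\to\mathcal G(U_{k-1})\to\mathcal G(U_k)\xrightarrow{\varphi}\mathcal G(W'_j)$$
and the bonding map agree after mapping to $H$. Their domain is finitely generated, so they agree after we increase $j$.

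Lemma 2, applied to $\varphi$, now gives $s_{k+1}\colon W'_j\to U_{k+1}$ and an arrow $U_k\to U_{k+1}$. The isomorphism $(s_{k+1})_*$ determines $\mu_{k+1}$.

The required squares commute as homomorphisms, and hence as matrices. Factoring the arrows by Lemma 3 gives a common refinement. ∎

## 4. Proof of Theorem C

### Twists

Let $\gamma\subset\mathbb R^2$ be an oriented simple closed polygon with rational vertices and edges parallel to the axes. For $|\xi|\le\rho$, with $\rho$ small and rational, let $\gamma_\xi$ be obtained by moving each edge a signed distance $\xi$ to its left. Each corner moves by $\xi(\pm1,\pm1)$. So the edge lengths and the total length $L(\xi)$ are affine in $\xi$ with integer slopes.

Parametrize $\gamma_\xi$ periodically by arc length $\theta$, starting from a chosen corner. Along each edge, the map $(\xi,\theta)\mapsto\gamma_\xi(\theta)$ is affine with linear part in $\mathrm{GL}_2(\mathbb Z)$. It is therefore a local ℚ-homeomorphism.

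For a real ℚ-map $f(\xi,z)$ with compact support in $(-\rho,\rho)\times\mathbb R^{n-2}$, put
$$T_f(\gamma_\xi(\theta),z)=\bigl(\gamma_\xi(\theta+f(\xi,z)),z\bigr),$$
and extend by the identity. This is a ℚ-homeomorphism of $\mathbb R^n$, with inverse $T_{-f}$.

For $n=2$ we may also take $f=0$ near $-\rho$ and $f=L(\xi)$ near $\rho$. This realizes a Dehn twist about $\gamma$ by a ℚ-homeomorphism.

### Engulfing

For a simplex $\sigma=v*\tau$ of positive dimension, its *horn* is $v*\partial\tau$. If $\tau$ is a point, the horn is $\{v\}$. In an elementary collapse, the removed simplex meets the remaining complex in a horn.

**Lemma 4.** Let $\sigma=v*\tau\subset\mathbb R^n$ be a rational simplex with $1\le\dim\sigma<n$. Let $X$ be a compact set meeting $\sigma$ exactly in its horn. Let $T\supset X$ and $O\supset\sigma$ be open. Then there is a ℚ-homeomorphism $g$ of $\mathbb R^n$, with compact support in $O$, such that $g(X\cup\sigma)\subset T$.

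*Proof.* Using $\mathrm{GL}_n(\mathbb Z)\ltimes\mathbb Q^n$, choose coordinates $(x,y,z)\in\mathbb R\times\mathbb R\times\mathbb R^{n-2}$ in which $\sigma\subset\{y=0\}$ and the $x$-axis points from $v$ to the barycentre of $\tau$. Then
$$\sigma=\{(x,0,z):z\in Z,\ a(z)\le x\le b(z)\},$$
with $Z$ compact and $a,b$ continuous. The horn is the part where $x=a(z)$.

Choose $\varepsilon>0$ so that $\sigma^-=\sigma\cap\{x\le a(z)+\varepsilon\}$ lies in $T$. Put $Z_\varepsilon=\{z\in Z:b(z)\ge a(z)+\varepsilon\}$.

*Step 1: boxes.* Let $z_0\in Z_\varepsilon$. The segment $[a(z_0)+\varepsilon/2,\,b(z_0)]\times\{(0,z_0)\}$ lies in $O\setminus X$, and its first endpoint lies in $T$. So there are rationals $\alpha<\alpha'<\beta$ and $\eta>0$, and a rational cube $Q$ with $z_0$ in its interior, such that
$$I=[\alpha,\beta]\times[-\eta,\eta]\times Q\subset O\setminus X,\qquad R=[\alpha,\alpha']\times[-\eta,\eta]\times Q\subset T,$$
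$$a(z)<\alpha<\alpha'<a(z)+\varepsilon\quad\text{and}\quad b(z)<\beta\qquad\text{for }z\in Z\cap Q.$$

Take finitely many such data, indexed by $j$, and compact sets $Q'_j\subset\operatorname{int}Q_j$ covering $Z_\varepsilon$. The conditions survive shrinking the intervals $[\alpha_j,\alpha'_j]$. We may therefore make these intervals disjoint and number them in increasing order. Then $R_i\cap I_j=\varnothing$ for $i<j$.

*Step 2: one twist for each box.* Drop the index $j$ and put $\ell=\beta-\alpha$. Choose a polygon $\gamma\subset(\alpha,\beta)\times[0,\eta)$, of the kind used for twists, with these properties:

* It meets $\{y=0\}$ in a single edge, directed from $(\beta^-,0)$ to $(\alpha^+,0)$. Here $\alpha^+<\alpha'<\beta^-$, and $b<\beta^-$ on $Z\cap Q$.
* After that edge, it stays in $(\alpha,\alpha')\times[0,\eta)$ for a length greater than $\ell$.

To obtain $\gamma$, go up from $(\alpha^+,0)$, and zigzag many times between heights $\eta/3$ and $2\eta/3$ while advancing slightly to the right. Then go right to $x=\beta^-$ and down.

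Take $\rho$ so small that every $\gamma_\xi$ lies in $(\alpha,\beta)\times(-\eta,\eta)$, and its zigzag still has length greater than $\ell$ and lies in $\{x<\alpha'\}$. Choose a bump function $0\le f\le\ell$, supported in $(-\rho,\rho)\times\operatorname{int}Q$, with $f(0,z)=\ell$ on $Q'$. Put $g_j=T_f$. It is supported in $I_j$.

A point of $\sigma$ moved by $g_j$ lies either on the bottom edge of $\gamma$, or on the vertical edge of some $\gamma_\xi$ that leads into the zigzag. It travels forward a distance at most $\ell$. Consequently:

* **(i)** $g_j$ sends each $(x,0,z)\in\sigma$ into $R_j$, or to a point $(x',0,z)\in\sigma$ with $x'\le x$.
* **(ii)** If $z\in Q'_j$, the image lies in $R_j\cup\sigma^-$.

For (ii), points with $x\ge\alpha^+$ travel exactly $\ell$, which exceeds the length of the bottom edge. Points with $x<\alpha^+$ start in $\sigma^-$, so (i) suffices for them.

*Step 3: composition.* Apply $g_1,g_2,\dots$ in order. All of them fix $X$. A point that enters $R_j$ at step $j$ is fixed from then on. By (i) and (ii), every other point of $\sigma$ ends in $\sigma^-$; note that points with $z\notin Z_\varepsilon$ start there. Since $\sigma^-$ and all the $R_j$ lie in $T$, the composite is the required $g$. ∎

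**Lemma 5.** Let $D$ be the horn of a rational simplex $v*\tau\subset\mathbb R^n$. Let $\varphi\colon O\to\mathbb R^n$ be a ℚ-embedding of an open neighbourhood of $D$. Then $\varphi$ agrees near $D$ with a ℚ-homeomorphism of $\mathbb R^n$.

*Proof.* The germ of $\varphi$ at $v$ is conical. Extending it along rays gives a ℚ-homeomorphism $\varphi_0$ of $\mathbb R^n$ that equals $\varphi$ on an open set $T$ with $v\in T\subset O$.

The cone $D$ has dimension less than $n$ and collapses to $v$. Reverse the collapses and apply Lemma 4 at each step, taking as target the preimage of $T$ under the map built so far. This gives a ℚ-homeomorphism $g$, compactly supported in $O$, with $g(D)\subset T$.

Extend $\varphi g\varphi^{-1}$ by the identity outside the open set $\varphi(O)$, and call the result $\hat g$. Near $D$ we have $\hat g^{-1}\varphi_0g=\hat g^{-1}\varphi g=\varphi$. ∎

The next lemma is essentially due to Beynon [Be].

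**Lemma 6.** A rational polyhedron that is a closed PL $n$-manifold is locally ℚ-homeomorphic to $\mathbb R^n$.

*Proof.* After a rational translation, the open star of a vertex is an open subset of the cone it spans. Subdivide that cone into a unimodular fan. The abstract complex $L$ of the fan is a PL $(n-1)$-sphere. The cone is ℤ-homeomorphic to the union $C(L)$ of the coordinate cones indexed by the faces of $L$.

A stellar subdivision of $L$ at a face $S$ corresponds to the unimodular subdivision of $C(L)$ at $\sum_{v\in S}e_v$. So it does not change the ℤ-homeomorphism type of $C(L)$. By (T1) we may replace $L$ by the boundary of the cross-polytope, for which $C(L)$ is ℤ-homeomorphic to $\mathbb R^n$. ∎

*Proof of Theorem C.* Regard $K$ as a subset of its double, a closed PL manifold. Choose a rational triangulation of $K$ such that each simplex lies in a chart from Lemma 6 that is affine on it. By (T2), we may assume the triangulation is collapsible.

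We reverse the collapses and show that each complex so obtained has an open neighbourhood that ℚ-embeds in $\mathbb R^n$. For a vertex, this is Lemma 6.

Suppose $e$ embeds a neighbourhood of $K'$, and the next simplex $\sigma=v*\tau$ meets $K'$ in its horn $D$. Let $c$ be a chart around $\sigma$ that is affine on $\sigma$, and identify $\sigma$ with $c(\sigma)$. Apply Lemma 5 to $ec^{-1}$. After composing $e$ with a ℚ-homeomorphism of $\mathbb R^n$, we may assume that $e=c$ on a neighbourhood $U$ of $D$.

It remains to move the rest of $e(K')$ off $\sigma$. Choose unimodular coordinates $(x,z)\in\mathbb R\times\mathbb R^{n-1}$ in which
$$\sigma=\{z\in Z,\ a(z)\le x\le b(z)\},\qquad D=\{z\in Z,\ x=a(z)\}.$$
Extend $a$ continuously to $\mathbb R^{n-1}$. Define $\sigma^-$ and $Z_\varepsilon$ as in Lemma 4, with $\varepsilon$ so small that $\sigma^-\subset U$.

Since $e$ is injective, $e(K')\cap\sigma^-=D$. Hence the graph of $a+\varepsilon$ misses the compact set $e(K')$ over $Z_\varepsilon$, and therefore over a neighbourhood $Z'$ of $Z_\varepsilon$.

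Take a ℚ-map $f\ge0$, compactly supported in $Z'$, with $f\ge b-a$ on $Z_\varepsilon$. Define
$$\psi(x,z)=\begin{cases}(x,z),&x\le a(z)+\varepsilon,\\ (x+f(z),z),&x>a(z)+\varepsilon.\end{cases}$$
This map is injective. It is a local ℚ-homeomorphism except on the graph of $a+\varepsilon$ over $\operatorname{supp}f$, a compact set disjoint from $e(K')$. So $\psi e$ is a ℚ-embedding near $K'$, and it equals $c$ near $D$. Together, $\psi e$ and $c$ define a local ℚ-homeomorphism on a neighbourhood of $K'\cup\sigma$.

We check that it is injective on $K'\cup\sigma$. Let $q\in K'$ satisfy $\psi e(q)\in\sigma$, and write $e(q)=(x,z)$. If $x>a(z)+\varepsilon$, then $b(z)>a(z)+\varepsilon+f(z)$. This puts $z$ in $Z_\varepsilon$ and contradicts the choice of $f$. So $e(q)\in\sigma^-$, and $q\in D$, as required.

A locally injective continuous map that is injective on a compact set is injective on a neighbourhood of it. This completes the induction. A dilation turns the resulting ℚ-embedding of $K$ into a ℤ-homeomorphism onto its image. ∎

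## 5. A family of presentations

In this section "group" has its ordinary meaning. Let $\mathsf{Halt}\subset\mathbb N$ be the halting set. We use two classical results, both discussed in [Mi].

* (Novikov–Boone.) There are a finitely presented group $K_0$ and computable words $w_e$ such that $w_e=1$ in $K_0$ if and only if $e\in\mathsf{Halt}$.
* (The Adian–Rabin construction, [Mi, Lemma 3.6].) Given a finite presentation of a group $K$ and a word $s$, one can add three generators and finitely many relators to obtain a group $L$ in which $s$ is a normal generator. If $s\neq1$ in $K$, then $K$ embeds in $L$. The added relators depend only on $s$ and on the list of generators.

Let $\Lambda(m)$ be the free product of $m$ copies of $\mathrm{SL}_2(\mathbb F_5)$. It is perfect, and it is the fundamental group of a connected sum of $m$ Poincaré homology spheres.

**Lemma 7.** There is an $m$ with the following property. Let $\Phi$ be free on $x_1,\dots,x_r$, and fix an epimorphism $\Phi\to\Lambda(m)$. Then there are $k\ge r$ and an algorithm that, given $e$, produces $R_1,\dots,R_k\in\Phi$ such that, with $G_e=\Phi/\langle\langle R_1,\dots,R_k\rangle\rangle$:

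1. $G_e$ is trivial if and only if $e\in\mathsf{Halt}$;
2. the map $\Phi\to G_e$ factors through $\Lambda(m)$;
3. $R_i\equiv R_i^\circ\pmod{[\Phi,\Phi]}$, where $R_i^\circ=x_i$ for $i\le r$ and $R_i^\circ=1$ for $i>r$.

*Proof.* Apply the Adian–Rabin construction to $K_0*A_5*\langle s\rangle$ and the free generator $s$. The resulting fixed group $L$ is generated by finitely many conjugates $g_isg_i^{-1}$, $1\le i\le p$.

Fix $1\neq\alpha\in A_5$, and put $G_e=L/\langle\langle s^{-1}w_e\alpha w_e^{-1}\alpha^{-1}\rangle\rangle$. This is the Adian–Rabin group of a presentation of $K_0*A_5$ in which $s=[w_e,\alpha]$. So it is trivial exactly when $w_e=1$.

It is generated by the images of the $2p$ groups $g_iA_5g_i^{-1}$ and $g_iw_eA_5w_e^{-1}g_i^{-1}$. Since $A_5$ is a quotient of $\mathrm{SL}_2(\mathbb F_5)$, we get computable epimorphisms $\Phi\to\Lambda(m)\to G_e$ with $m=2p$.

Write $G_e=\langle y_j\mid T_l\rangle$, and let $u_a(y)$ be the image of $x_a$. By enumerating consequences of the relators, find words $v_j(x)$ with $v_j(u(y))=y_j$ in $G_e$. Then
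$$G_e=\langle x_1,\dots,x_r\mid T_l(v(x)),\ x_a^{-1}u_a(v(x))\rangle.$$
The number $k$ of relators does not depend on $e$.

Since $G_e$ is perfect, the exponent vectors of these relators generate $\mathbb Z^r$. Integer row operations turn them into the standard basis followed by zeros. Performing the corresponding products, inversions and permutations on the relators gives (3). ∎

## 6. A family of manifolds

We build flat bundles whose monodromy encodes the $R_i$. When $G_e$ is trivial, braid moves in the base will turn the bundle into one fixed bundle.

### The fibre

Let $\Xi$ be a connected sum of $m$ Poincaré spheres, with $m$ as in Lemma 7. Take a Heegaard splitting of $\Xi$, of genus $r$. Identify one handlebody with $\Omega\times[-1,1]$, where $\Omega\subset\mathbb R^2$ is a rectangle with $r$ square holes in a row and all corners integral.

Triangulate this handlebody by unimodular lattice simplices. The triangulation extends to $\Xi$, as follows. Triangulate the other handlebody so that its boundary subdivides the given one. Insert a collar between the two, and triangulate its prisms in order of dimension by coning from interior points.

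Give all vertices weight 1. Then $\Xi$ is a rational polyhedron containing a ℤ-homeomorphic copy of $\Omega\times[-1,1]$.

Choose rational axis-parallel rectangles $\gamma_1,\dots,\gamma_r$ in $\operatorname{int}\Omega$ through a common rational point $p$, with $\gamma_a$ enclosing the first $a$ holes. Their classes $x_a$ form a basis of $\Phi=\pi_1(\Omega,p)$. This group maps onto $\pi_1(\Xi)=\Lambda(m)$. Apply Lemma 7 to this epimorphism.

We treat two cases together.

* **Case 1:** $Y=\Omega$ and $\Lambda=\Phi$.
* **Case 2:** $Y=\Xi$ and $\Lambda=\Lambda(m)$, and an integer $n\ge6$ is fixed.

Write $u\mapsto\bar u$ for the map $\Phi\to\Lambda$.

Along $\gamma_a$, take a twist $\varphi_a=T_{-f}$, where $f$ has small support and equals $L(\xi)$ near $(\xi,z)=(0,0)$. In Case 1 there is no $z$. Then $\varphi_a$ is a ℚ-homeomorphism of $Y$ that is the identity near $p$. The topological isotopy $T_{-\lambda f}$, $0\le\lambda\le1$, drags $p$ once around $\gamma_a^{-1}$. Extend $x_a\mapsto\varphi_a$ to an action $u\mapsto\varphi_u$ of $\Phi$.

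Choose a small rational cube $C$ centred at $p$ and fixed pointwise by all the $\varphi_a$. Choose an interior point $b$ outside $C$ and outside the supports of the isotopies. Let $\delta$ be a path from $b$ to $p$, and use it to identify $\pi_1(Y,b)$ with $\Lambda$. The isotopies show that
$$\varphi_u\text{ acts trivially on }\pi_1(Y,b),\qquad \varphi_u(\delta)\simeq\bar u^{-1}\delta.\tag{1}$$

Take two copies $Y_0,Y_1$ of $Y$. Remove $\operatorname{int}C$ from each, and glue them along $\partial C$ to get $F'$. The group $\Gamma=\Phi\times\Phi$ acts on $F'$, with $(u,v)$ acting by $\varphi_u$ on the first copy and by $\varphi_v$ on the second.

We have $\pi_1(F'/\partial C)=\Lambda_0*\Lambda_1$, where subscripts indicate the copy. Put
$$\zeta(u,v)=\bar u_0^{-1}\bar v_1.$$
At the base point $b_0$, an element $\lambda\in\Lambda_1$ is represented by $\delta_0\delta_1^{-1}\lambda\delta_1\delta_0^{-1}$. So (1) gives:

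> **(2)** With base point $b_0$, the element $(u,v)$ fixes $\Lambda_0$ and conjugates $\Lambda_1$ by $\zeta(u,v)$. With base point $b_1$, it fixes $\Lambda_1$ and conjugates $\Lambda_0$ by $\zeta(u,v)^{-1}$.

In Case 1, put $F=F'$.

In Case 2, $F'$ is a homology 3-sphere. Remove the interior of a small pointwise fixed cube that avoids $b_0$, $b_1$ and $\partial C$. Multiply by $[0,1]^{n-6}$, with trivial action on this factor, to get $F$. Place $b_0,b_1$ over the centre of the new factor. Then $F$ is an acyclic $(n-3)$-manifold with fundamental group $\Lambda_0*\Lambda_1$.

In both cases, choose disjoint rational top-dimensional balls $\Theta_0\ni b_0$ and $\Theta_1\ni b_1$ in $\operatorname{int}F$, fixed pointwise by $\Gamma$.

### The base

Put $q=r+rk$. Let $B$ be a rational square with $4q$ square holes, and take a base point $*$ on its outer boundary. Let $\ell_1,\ell'_1,\dots,\ell_{2q},\ell'_{2q}$ be the standard generators of $\pi_1(B,*)$, one around each hole. For $t\in\Gamma^{2q}$, define $\chi_t\colon\pi_1(B,*)\to\Gamma$ by
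$$\chi_t(\ell_j)=t_j,\qquad\chi_t(\ell'_j)=t_j^{-1}.$$
An *elementary change* of $t$ replaces one entry $t_j$ by $t_i^{\pm1}t_jt_i^{\mp1}$, where $i\ne j$.

**Lemma 8.** For each type of elementary change $t\mapsto t'$, there is a ℚ-homeomorphism $\psi$ of $B$, equal to the identity near $\partial B$, such that $\chi_t\psi_*=\chi_{t'}$ for all $t$.

*Proof.* The Artin braid generators act on consecutive entries of the list of values of $\chi_t$ by $(g,h)\mapsto(ghg^{-1},g)$. Using these moves and their inverses, a pair $(h,h^{-1})$ can cross an adjacent entry in two ways:
$$(g,h,h^{-1})\leftrightarrow(h,h^{-1},g),\qquad(g,h,h^{-1})\leftrightarrow(ghg^{-1},gh^{-1}g^{-1},g).$$
Use crossings of the first kind to bring the $j$th pair just to the right of $t_i$. Cross $t_i$ in the second way, and return by crossings of the first kind.

This is a pure braid that does not depend on $t$. It and its inverse give the two signs of the change. The automorphism of $\pi_1(B,*)$ given by a pure braid is induced by a product of Dehn twists about curves in $\operatorname{int}B$. These are realized by ℚ-homeomorphisms as in Section 4. ∎

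Now dilate $B$ and $F$ once and for all, so that the finitely many maps $\psi$ and the generators of $\Gamma$ become ℤ-homeomorphisms.

### The total space

Let $E_t\to B$ be the flat bundle with fibre $F$ and monodromy $\chi_t$. Write $B$ as a disc with bands. Then $E_t$ is obtained by gluing their products with $F$ along maps $\mathrm{id}\times g$, with $g\in\Gamma$. By Lemma 1, it is a rational polyhedron computable from $t$. It is canonically trivialized near $*$, and it contains $B\times\Theta_0$ and $B\times\Theta_1$.

For each of the first $2q$ holes, attach the 2-handle $(\text{closed hole})\times\Theta_0$ along $\partial(\text{hole})\times\Theta_0$. For each of the last $2q$ holes, do the same with $\Theta_1$.

In Case 1, attach one more 2-handle, to kill the circle $\partial C$. Take a rational annular neighbourhood $A$ of $\partial C$ in $F$. Cap its two boundary circles with cones, and cone off the resulting sphere to get a rational 3-ball $\hat A$. Attach $J\times\hat A$ along $J\times A$, where $J$ is a short arc of $\partial B$ around $*$.

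Call the resulting compact PL manifold $N_t$, and its double $M_t$. Their dimension is 4 in Case 1 and $n-1$ in Case 2.

Choose a neighbourhood of $*$ on which all the maps $\psi$ are the identity. Over it, fix a small rational top-dimensional simplex $\kappa$ in the interior of $E_t$. It does not depend on $t$. We regard it as lying in the first copy of $N_t$.

Given relators $R_1,\dots,R_k$, let $s\in\Gamma^q$ be the list of the elements
$$(x_a,x_a)\quad\text{and}\quad(x_a,R_ix_aR_i^{-1}),\qquad 1\le a\le r,\ 1\le i\le k,$$
and take $t=(s,s)$. Write $N_e,M_e$ for the manifolds obtained from the relators of Lemma 7. Write $s^\circ,N^\circ,M^\circ$ for the objects obtained from the relators $R_i^\circ$. The polyhedron $M_e$ is computable from $e$, because all the other data are fixed and finite.

**Proposition 9.**

1. If $e\in\mathsf{Halt}$, there is a ℤ-homeomorphism $M_e\to M^\circ$ that is the identity on $\kappa$.
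2. For every $e$, the group $\pi_1(M_e)$ maps onto $G_e$.
3. In Case 1, $\pi_1(M^\circ)$ is nilpotent. In Case 2, $M^\circ$ is a PL sphere.

*Proof of (1).* Consider an elementary change $t\mapsto t'$. The map $\psi$ of Lemma 8 lifts to an isomorphism of flat bundles $E_{t'}\to E_t$ that is the identity on the fibre over $*$. Locally it has the form $\psi\times g$ with $g\in\Gamma$, so it is a ℤ-homeomorphism.

It equals $\psi\times\mathrm{id}$ on $B\times\Theta_i$, and it is the identity on $\kappa$ and on all the attaching regions. So it extends over the handles and to the doubles. It therefore suffices to connect $(s,s)$ to $(s^\circ,s^\circ)$ by elementary changes.

Let $H\le\Gamma$ be generated by the entries of $s$. It contains the diagonal, so $H'=\{c:(1,c)\in H\}$ is normal in $\Phi$. Also $H'$ contains every $x_a^{-1}R_ix_aR_i^{-1}$, so each $R_i$ is central in $\Phi/H'$.

Since $G_e$ is trivial, the $R_i$ normally generate $\Phi$. Hence $\Phi/H'$ is abelian, and $H\supset1\times[\Phi,\Phi]$. The same argument applies to $s^\circ$.

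By Lemma 7(3), each entry of $s^\circ$ is conjugate to the corresponding entry of $s$ by an element of $1\times[\Phi,\Phi]$. Using the first half of $(s,s)$ to conjugate the entries of the second half, we reach $(s,s^\circ)$. Using the second half to conjugate the first, we then reach $(s^\circ,s^\circ)$.

*Proof of (2).* Up to homotopy, $E_t$ is a union of mapping tori along the common fibre $F$, one for each hole. The handle at a hole attaches a disc along the circle swept out by the fixed point $b_0$ or $b_1$.

A mapping torus of $g$, with such a disc attached at $b_i$, has fundamental group
$$\pi_1(F,b_i)/\langle\langle\lambda^{-1}g_*(\lambda):\lambda\in\pi_1(F,b_i)\rangle\rangle.$$
Replacing $g$ by $g^{-1}$ gives the same quotient. In Case 1, the extra handle kills $\partial C$. Each entry $s_j$ of $s$ occurs with both $b_0$ and $b_1$. So van Kampen's theorem and formula (2) give
$$\pi_1(N_{(s,s)})=(\Lambda_0*\Lambda_1)\big/\bigl(\zeta(s_j)\text{ is central},\ 1\le j\le q\bigr).\tag{3}$$

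Map both free factors onto $G_e$ in the natural way. This kills every $\zeta(s_j)$, so $\pi_1(N_e)$ maps onto $G_e$. Since $M_e$ retracts onto $N_e$, so does $\pi_1(M_e)$.

*Proof of (3).* Take $s=s^\circ$ in formula (3), and factor out the central subgroup generated by the $\zeta(s_j^\circ)$. In the quotient, the two copies of each $x_a$ coincide, and $x_a=x_ix_ax_i^{-1}$ for all $a,i\le r$. The quotient is abelian, so $\pi_1(N^\circ)$ is nilpotent.

In Case 1, the 3-manifold $\partial E_t$ is the union of $B\times\partial F$ and the part of $E_t$ over $\partial B$. It is connected and contains the fibre over $*$, whose loops generate $\pi_1(N_t)$. By general position, the complement of the attaching solid tori in $\partial E_t$ is connected and carries all of $\pi_1(\partial E_t)$. Thus $\partial N_t$ is connected, and $\pi_1(\partial N_t)\to\pi_1(N_t)$ is onto. Van Kampen's theorem gives $\pi_1(M^\circ)\cong\pi_1(N^\circ)$.

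In Case 2, $\pi_1(N^\circ)$ is both perfect and nilpotent, so it is trivial. Since $F$ is acyclic, each mapping torus has the homology of its distinguished circle, and becomes acyclic when the disc is attached. The union of these spaces along $F$ is acyclic too. Hence $N^\circ$ is contractible.

By Lefschetz duality, $\partial N^\circ$ is a homology sphere. By van Kampen and Mayer–Vietoris, $M^\circ$ is a simply connected homology sphere. Its dimension is $n-1\ge5$, so (T4) applies. ∎

## 7. Proof of Theorem B

Isomorphism of finitely presented MV-algebras is recursively enumerable: search for homomorphisms in both directions, together with equational proofs that they are well defined and mutually inverse. By (F1) and (F2), it remains to reduce $\mathsf{Halt}$ to the corresponding ℤ-homeomorphism problems.

### Part 3

Use Case 1. If $e\in\mathsf{Halt}$, then $M_e$ is ℤ-homeomorphic to $M^\circ$. Otherwise $\pi_1(M_e)$ has the nontrivial perfect quotient $G_e$, so it is not nilpotent. Then $M_e$ is not even homeomorphic to $M^\circ$. Take $M=M^\circ$.

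### Part 1

Let $X=|W|$ have dimension $n\ge6$, and use Case 2 with this $n$. Put
$$P_e=M_e\setminus\operatorname{int}\kappa,\qquad P^\circ=M^\circ\setminus\operatorname{int}\kappa.$$
All of these have boundary $\partial\kappa$. By Proposition 9 and (T3), $P^\circ$ is a PL $(n-1)$-ball.

By Theorem C, after dilating all these polyhedra by one fixed integer, we may identify $P^\circ$ with a rational polyhedron in $\mathbb R^{n-1}$. The boundaries $\partial P_e$ and $\partial P^\circ$ are identified by a computable ℤ-homeomorphism. For $e\in\mathsf{Halt}$, this identification extends to a ℤ-homeomorphism $P_e\to P^\circ$.

The polyhedron $P^\circ$ may be very large. We use the one remaining dimension to fit it inside $X$.

*A small bipyramid.* Let $\Delta$ be an $n$-simplex of $|W|$, and let $d$ be the greatest common divisor of its weights. A matrix in $\mathrm{GL}_{n+1}(\mathbb Z)$ identifies $\Delta$ with a full-dimensional simplex in $\{1/d\}\times\mathbb R^n$. After a further change in $\mathrm{GL}_n(\mathbb Z)$, the last coordinate axis of $\mathbb R^n$ meets its interior.

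Choose an irrational $h_0$ with $(1/d,0,h_0)\in\operatorname{int}\Delta$. Let $a/c<a'/c'$ be two consecutive convergents of $h_0$, so that $a'c-ac'=1$. On $[a/c,a'/c']$, put
$$\mu(h)=\min(ch-a,\ a'-c'h).$$
This is a ℤ-map. It vanishes exactly at the endpoints, and its maximum is $1/(c+c')$.

For a rational polyhedron $P$, define the bipyramid
$$S(P)=\{(1/d,\ \mu(h)x,\ h):x\in P,\ a/c\le h\le a'/c'\}.$$
A ℤ-map $\varphi\colon P\to Q$ induces a continuous map $S(P)\to S(Q)$, by replacing $x$ with $\varphi(x)$. Over a piece $x\mapsto Ax+b$ of $\varphi$, the induced map is
$$(1/d,y,h)\mapsto(1/d,\ Ay+\mu(h)b,\ h).$$
So it is a ℤ-map, and $S$ preserves ℤ-homeomorphisms.

Fix convergents so close to $h_0$ that $S(P^\circ)\subset\operatorname{int}\Delta$. The frontier of $S(P^\circ)$ in $X$ is $S(\partial P^\circ)$. By Lemma 1, we can compute
$$X_e=\overline{X\setminus S(P^\circ)}\ \cup_{S(\partial P^\circ)}\ S(P_e).$$

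*Suppose $e\in\mathsf{Halt}$.* Apply $S$ to the ℤ-homeomorphism $P_e\to P^\circ$, and extend by the identity. This gives a ℤ-homeomorphism $X_e\to X$.

*Suppose $e\notin\mathsf{Halt}$.* Then $M_e$ is not simply connected. In $X$, the link of either apex of the bipyramid is a PL $(n-1)$-sphere containing a copy of the ball $P^\circ$. In $X_e$, that ball is replaced by $P_e$. By (T3), the new link is $P_e$ with a ball attached along its boundary. It is therefore homeomorphic to $M_e$.

For a compact polyhedron $Q$, let $\nu(Q)$ be the number of points whose link is homeomorphic to $M_e$. This is a PL invariant.

It is also finite. In a triangulation, the link of any point other than a vertex is a suspension, and $M_e$ is not a suspension. Indeed, the suspension of a connected polyhedron is simply connected, and the suspension of a disconnected one is separated by two points.

The points counted by $\nu(X)$ lie outside $\operatorname{int}\Delta$, so their links are unchanged in $X_e$. Hence $\nu(X_e)\ge\nu(X)+2$, and $X_e$ is not PL-homeomorphic to $X$.

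Thus $\mathcal M(X_e)\cong\mathcal M(X)$ if and only if $e\in\mathsf{Halt}$.

### Part 2

In Part 1, take $X$ ℤ-homeomorphic to $[0,1]^6$. For $e\in\mathsf{Halt}$, the group $\mathcal M(X_e)$ is free. For $e\notin\mathsf{Halt}$, the polyhedron $X_e$ has a link that is neither a sphere nor a ball. It is then not PL-homeomorphic to any cube, so $\mathcal M(X_e)$ is not free. ∎
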